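\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bep}{\bar\varepsilon}
\newcommand{\tL}{\widetilde{L}}

\begin{document}

\title[Simple Bergman algebras]{Simple Bergman algebras\\ Realising $\Gamma$-monoids by simple hereditary rings}
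\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bergman algebra, simple ring, hereditary ring, graded field, $\Gamma$-monoid, non-stable $K$-theory}

\begin{abstract}
Hazrat, Li and Preusser realised every pointed conical $\Gamma$-monoid as the non-stable graded $K$-theory of a hereditary algebra, for $\Gamma$ abelian and a base field concentrated in degree zero. We extend their theorem to all groups and all graded fields with central support: the only obstruction is that the support must act trivially. Our main result is that a simple monoid is always realised by a \emph{simple} hereditary algebra. Already for the trivial group this strengthens the theorem of Bergman and Dicks: the monoids $\V(R)$ of simple hereditary algebras are exactly the simple conical monoids, with no restriction on cardinality. For finite $\Gamma$ we determine the $\Gamma$-monoids of graded simple rings, and find that $\Gamma$-simplicity of the monoid is not sufficient.
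\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isomorphism classes of finitely generated projective modules over a ring $R$ form a conical commutative monoid $\V(R)$ with order unit $[R]$. Bergman \cite{B2} and Bergman and Dicks \cite{BD} showed that nothing more can be said in general: each such monoid comes from a hereditary algebra over any given field. Hazrat, Li and Preusser \cite[Theorem 8.1]{HLP} proved the graded counterpart. For an abelian group $\Gamma$ and a field concentrated in degree zero, each pointed conical $\Gamma$-monoid is $\V^{\gr}(R)$ for a hereditary graded algebra $R$ with a weak universal property. Their machinery has since been applied, over the same base fields, to weighted Leavitt path algebras \cite{DHN}.

This leaves two questions.
\begin{enumerate}
\item \textbf{The base.} What happens over a graded field, a case which the method of \cite{HLP} had to give up, and for non-abelian groups?
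\item \textbf{The ideals.} The monoid of a simple ring is simple. Is every simple monoid realised by a simple ring?
\end{enumerate}

The first question is the easier one. Let $\Gamma$ be any group and $\K$ a graded field with central support $\Lambda$. In Theorem~\ref{thm:general} we show that a pointed conical $\Gamma$-monoid comes from a graded $\K$-algebra if and only if $\Lambda$ acts trivially on it. The algebra can be chosen graded hereditary and weakly universal.

The second question is the range problem for the class of rings that one most wants to classify. Universal constructions do not answer it, because a simple monoid only rules out ideals generated by idempotents. This is the ``trace-simplicity'' of Ara and Goodearl \cite{AG}. Simple realisations are known for special families of refinement monoids, such as the positive cones of countable simple dimension groups \cite[Chapter 15]{G} and the monoids $\{0\}\sqcup G$ with $G$ a countable abelian group \cite{AGP}. We know of no earlier result that covers all simple monoids, even without a grading. Theorem~\ref{thm:simple} contains the following answer.

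\begin{quote}\itshape
Let $k$ be a field, $\Gamma$ a group and $(M,i)$ a pointed conical $\Gamma$-monoid which is simple as a monoid. There is a strongly graded simple hereditary $k$-algebra $R$ with $(\V^{\gr}(R),[R])\cong(M,i)$. For every subgroup $H\le\Gamma$, the ring $R_H=\bigoplus_{\gamma\in H}R_\gamma$ is also simple and hereditary, and $\V(R_H)$ is the monoid of $H$-coinvariants of $M$.
\end{quote}

One might hope to replace ``simple'' by ``$\Gamma$-simple'' and still obtain a graded simple ring. This is false, already for the group of order two (Example~\ref{ex:counter}). Theorem~\ref{thm:range} gives the exact condition whenever $\Gamma$ acts on the order ideals of $M$ through a finite quotient. For the remaining actions we do not determine the range of $\V^{\gr}$ on graded simple rings.

The proof has two parts. We first show that any two non-zero elements of a simple monoid lie in the image of a cone in $\Z^2$, and we realise that cone by a simple algebra. The tools here are the rank functions and universal localisations of Cohn \cite{C} and Schofield \cite{S1}. We then glue these algebras along isomorphisms of projective modules. Each isomorphism is required to intertwine two copies of a large division algebra, so this is an HNN construction of the kind studied by Dicks \cite{Di}. The choice of the copies does not affect the monoid or the global dimension, and we use this freedom to remove all ideals. Forcing simplicity through the choice of an amalgamation is an idea from group theory, due to Camm \cite{Ca}.

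Section~\ref{sec:prelim} contains the background. Section~\ref{sec:bergman} treats Bergman's constructions over division rings and computes their graded monoids. The two parts of the proof occupy Sections~\ref{sec:vertex} and~\ref{sec:twist}. The realisation theorems are in Section~\ref{sec:real}, and their applications in Section~\ref{sec:appl}.

All rings are algebras over a field. They are unital unless they are said to have local units, and modules are unital left modules. ``Hereditary'' means left and right hereditary. We identify elements of $\V(R)$ with classes of idempotents in the ring $\M_\infty(R)$ of finitely supported matrices.

\section{$\Gamma$-monoids and graded algebras}\label{sec:prelim}

\subsection{$\Gamma$-monoids}
Monoids are commutative, and $v\le v'$ means that $v'=v+c$ for some $c$. A monoid is \emph{conical} if a sum of non-zero elements is non-zero. An \emph{order ideal} is a submonoid that is closed downwards. A conical monoid is \emph{simple} if it has exactly two order ideals.

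Let $\Gamma$ be a group, written multiplicatively. A \emph{$\Gamma$-monoid} is a monoid $M$ with an action $v\mapsto{}^\gamma v$ by automorphisms. It is \emph{pointed} by $i$ if the translates of $i$ generate $M$ as an order ideal, and \emph{$\Gamma$-simple} if it has exactly two invariant order ideals. We say that $M$ is \emph{of simple type} if it is a non-zero direct sum of simple submonoids which $\Gamma$ permutes transitively. For $H\le\Gamma$, we write $M_H$ for the quotient of $M$ by the relations ${}^\gamma v=v$, $\gamma\in H$.

For a real number $t>1$ put
\[
N_t=\{0\}\cup\{(x,y)\in\Z^2\mid tx+y>0,\ x+ty>0\}.
\]
This monoid contains $\N^2$ and grows as $t$ decreases.

\begin{lemma}\label{lem:cone}
Let $v,v'$ be non-zero elements of a simple conical monoid $M$. There are an integer $t\ge2$ and a homomorphism $f:N_t\to M$ with $f(1,0)=v$, $f(0,1)=v'$ and $f^{-1}(0)=\{0\}$.
\end{lemma}

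\begin{proof}
Choose $t\ge 2$ with $v\le tv'$ and $v'\le tv$. The monoid
\[
\Pi=\langle a,b,c,d\mid a+c=tb,\ b+d=ta\rangle
\]
then maps to $M$ with $a\mapsto v$ and $b\mapsto v'$. It also maps to $\Z^2$, sending $a,b,c,d$ to $(1,0)$, $(0,1)$, $(-1,t)$, $(t,-1)$. Let $\Pi'$ be the submonoid consisting of $0$ and the elements having an expression that involves $a$ or $b$. Applying the relations from left to right brings each element of $\Pi'$ to one of the forms
\[
ma+nb\quad(m,n\ge0),\qquad ma+nd\quad(m,n\ge1),\qquad mb+nc\quad(m,n\ge1).
\]
Their images $(m,n)$, $(m+nt,-n)$ and $(-n,m+nt)$ list every element of $N_t$ exactly once. Hence $N_t\cong\Pi'$, which gives $f$. A non-zero element is mapped above $v$ or $v'$, so not to $0$.
\end{proof}

\subsection{Graded algebras}
For a $\Gamma$-graded ring $R$ and a graded module $W$, the shift $W(\gamma)$ has components $W(\gamma)_\delta=W_{\delta\gamma}$. The graded finitely generated projective modules give a conical $\Gamma$-monoid $\V^{\gr}(R)$, with ${}^\gamma[P]=[P(\gamma)]$, pointed by $[R]$. The ring is \emph{graded hereditary} if its categories of graded left and right modules have global dimension at most one. It is \emph{graded simple} if it has exactly two graded ideals.

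Throughout, $\K$ is a \emph{graded field}: a non-zero commutative graded ring whose non-zero homogeneous elements are invertible. We assume that its support $\Lambda$ is central in $\Gamma$, which is automatic for abelian $\Gamma$. We write $k$ for the field $\K_1$.

\subsection{Hereditary rings}
A \emph{splicing} of a module homomorphism $\phi:X\to Y$ is a factorisation $X\hookrightarrow Z\twoheadrightarrow Y$ of $\phi$ in which the kernel of $Z\to Y$ lies in $X$. A splicing exists precisely when the class of $Y$ in $\Ext^1(\operatorname{coker}\phi,\operatorname{im}\phi)$ lifts to $\Ext^1(\operatorname{coker}\phi,X)$. Equivalently, the sequence
\[
0\to\ker\phi\to X\to Y\to\operatorname{coker}\phi\to0
\]
is zero in $\Ext^2$. So a ring with local units is hereditary if and only if all homomorphisms of left modules and of right modules have splicings. Over a division ring, any two splicings of $\phi$ are isomorphic, compatibly with the maps from $X$ and to $Y$.

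We say that $B\to B'$ \emph{extends splicings} if, for each homomorphism of left or right $B'$-modules, every splicing over $B$ can be made into a splicing over $B'$ by extending its module structure. This property passes to composites and to direct limits of sequences. If it holds and $B$ is hereditary, then $B'$ is hereditary.

\section{Bergman algebras over division rings}\label{sec:bergman}

\subsection{Three universal constructions}
We use the following form of Bergman's coproduct theorem.

\begin{thm}[{\cite[\S2]{B1}}]\label{thm:bergman}
Let $R_0$ be a common semisimple artinian unital subring of $R_1$ and $R_2$. Then $R_1$ and $R_2$ embed in their coproduct $R$ over $R_0$, and $\V(R)$ is the pushout of $\V(R_1)\leftarrow\V(R_0)\to\V(R_2)$.
\end{thm}

Each of the following constructions may be performed for a whole family of data at once.

\emph{Corner extension.} Let $0\ne e\in\M_\infty(B)$ be an idempotent and $E$ a unital division subring of $e\M_\infty(B)e$. Let $C\supseteq E$ be a hereditary ring with $\V(C)=\N$, generated by $[C]$. We form the universal $B$-ring $B'$ with an extension of $E\to e\M_\infty(B')e$ to $C$.

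\emph{Universal localisation.} We universally invert a set of maps between finitely generated projective modules. Inverting $0\to P$ kills $P$.

\emph{Adjoining isomorphisms.} Let $A$ be a ring with local units, and $\E$ a set with a fixed-point-free involution $\ep\mapsto\bep$. The elements of $\E$ are called \emph{ends}, and the pairs $\{\ep,\bep\}$ \emph{edges}. Let $(p_\ep)_{\ep\in\E}$ be non-zero orthogonal idempotents of $A$, and $\alpha_\ep:E\to p_\ep Ap_\ep$ unital algebra homomorphisms from a division algebra $E$. The \emph{Bergman algebra} $A\langle h\rangle$ is obtained by adjoining generators $h_\ep$ with the relations
\[
h_\ep=p_\ep h_\ep p_{\bep},\qquad h_\ep h_{\bep}=p_\ep,\qquad \alpha_\ep(d)h_\ep=h_\ep\alpha_{\bep}(d)\quad(d\in E).
\]

The next lemma is essentially known; see \cite{B2,BD,Di} and \cite[Lemma 4.1]{S2}. We prove the form we need.

\begin{lemma}\label{lem:three}
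All three constructions extend splicings. Moreover:
\begin{enumerate}[\upshape(1)]
\item a corner extension $B\to B'$ is injective and gives $\V(B)\cong\V(B')$;
\item if $S$ is a universal localisation of a hereditary ring $B$, then $K_0(B)\to K_0(S)$ is surjective;
\item $A\to A\langle h\rangle$ is injective, and $\V(A\langle h\rangle)\cong\V(A)/\langle[p_\ep]=[p_{\bep}]\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi:X\to Y$ be a homomorphism over the new ring, and $Z$ a splicing over the old one.

For a corner extension with $e\in\M_r(B)$, we need a compatible $C$-module structure on $eZ^r$. The map $eX^r\to eY^r$ has a splicing over $C$. Over $E$ this splicing is isomorphic to $eZ^r$, so we transport its structure. For a localisation, the modules over the new ring form a full subcategory closed under kernels and extensions, which therefore contains $Z$. For $A\langle h\rangle$, use $h_\ep$ to identify $p_{\bep}X\to p_{\bep}Y$ with $p_\ep X\to p_\ep Y$. Then $p_{\bep}Z$ and $p_\ep Z$ are splicings of the same $E$-linear map, and an isomorphism between them defines $h_\ep$ and $h_{\bep}$ on $Z$. Right modules are treated in the same way.

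Since $\V$ commutes with direct limits, it suffices to prove (1) for one extension and (3) for one edge and unital $A$. Let $k_0$ be the prime field. In (1), take $r$ so large that $e\neq1$ in $\M_r(B)$. Then $\M_r(B')$ is the coproduct of $\M_r(B)$ and $C\times k_0$ over $E\times k_0$. In (3), $A\langle h\rangle$ is the coproduct of $A$ and $\M_2(E)\times k_0$ over $E\times E\times k_0$, where $k_0$ is omitted if $p_\ep+p_{\bep}=1$. Now apply Theorem~\ref{thm:bergman}.

For (2), recall from \cite[Chapter 4]{S1} that $B\to S$ is an epimorphism, that $\Tor_1^B(S,S)=0$, and that each finitely presented $S$-module is induced from a finitely presented $B$-module. Write a finitely generated projective $S$-module as $Q=S\otimes_BW_0$ with $W_0$ finitely presented, and let $W$ be the image of $W_0$ in $Q$. Then $S\otimes_BW\cong Q$. As $B$ is hereditary, $\Tor_1^B(S,W)$ embeds in $\Tor^B_1(S,Q)=0$. So an exact sequence $0\to P\to B^r\to W\to0$ gives $S^r\cong Q\oplus(S\otimes_BP)$. The projective module $P$ is a direct sum of finitely generated modules \cite{Al}, and only finitely many of these survive in $S\otimes_BP$. Hence $[Q]$ comes from $K_0(B)$.
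\end{proof}

\subsection{Smash products and the graded $\V$-monoid}\label{ss:smash}
Let $L=A\langle h\rangle$ be a Bergman algebra over $k$, and choose weights $w(\ep)\in\Gamma$ with $w(\bep)=w(\ep)^{-1}$. Grade $L$ by placing $A$ in degree $1$ and $h_\ep$ in degree $w(\ep)$. Then $L_\K=L\otimes_k\K$ is a graded $\K$-algebra.

For a $\Gamma$-set $\Omega$, let $L^\Omega$ be the Bergman algebra over $\bigoplus_{x\in\Omega}A$ with ends $\E\times\Omega$ and involution
\[
(\ep,x)\longmapsto(\bep,w(\ep)^{-1}x).
\]
The end $(\ep,x)$ carries the copies of $p_\ep$ and $\alpha_\ep$ in the summand $x$. We write $p^x$ for the copy of an idempotent $p\in A$ in that summand. An $L^\Omega$-module is the same thing as an $\Omega$-graded $L$-module $W$. Comparing the modules that represent $W\mapsto pW_x$, we obtain multiplicative identifications
\begin{equation}\label{eq:smash}
p^xL^\Omega q^{x'}=\bigoplus_{\gamma x'=x}pL_\gamma q.
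\end{equation}
Thus $L^\Omega$ is the smash product of $L$ with $\Omega$.

\begin{prop}\label{prop:graded}
\begin{enumerate}[\upshape(1)]
\item $\V^{\gr}(L_\K)$ is the $\Gamma/\Lambda$-monoid generated by the monoid $\V(A)$ subject to $[p_\ep]={}^{w(\ep)}[p_{\bep}]$. If $A$ is hereditary, then $L_\K$ is graded hereditary.
\item If every non-zero ideal of $L^{\Gamma/\Lambda}$ contains some $p_\ep^x$, then every non-zero graded ideal of $L_\K$ contains some $p_\ep$.
\item For every subgroup $H$ we have $\V(L^{\Gamma/H})\cong\V^{\gr}(L)_H$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose representatives $\sigma(x)$ for the cosets $x\in\Gamma/\Lambda$. A graded module $W$ over $A\otimes\K$ amounts to the family of $A$-modules $W_{\sigma(x)}$. A $\K$-linear action of $h_\ep$ is determined by the maps
\[
\kappa_{\ep,x}h_\ep:\ p_{\bep}W_{\sigma(w(\ep)^{-1}x)}\longrightarrow p_\ep W_{\sigma(x)},
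\]
and these can be arbitrary $E$-linear isomorphisms. Here the $\kappa_{\ep,x}\in\K$ are fixed homogeneous units of the appropriate degrees, chosen to be mutually inverse at opposite ends. So graded $L_\K$-modules are equivalent to $L^{\Gamma/\Lambda}$-modules, and likewise on the right. The module $(L_\K p)(\gamma)$ represents $W\mapsto pW_{\gamma^{-1}}$, so it corresponds to $p^{\gamma^{-1}\Lambda}$. Now (1) follows from Lemma~\ref{lem:three}.

The equivalence identifies $p^xL^{\Gamma/\Lambda}q^{x'}$ with $p(L_\K)_{\sigma(x)\sigma(x')^{-1}}q$. Up to a unit of $\K$, each homogeneous element has a degree of this form. Hence a non-zero graded ideal determines a non-zero ideal of $L^{\Gamma/\Lambda}$, which gives (2). Finally, by Lemma~\ref{lem:three}(3), the presentation of $\V(L^{\Gamma/H})$ is obtained from that of $\V(L^\Gamma)$ by identifying $[p^{\gamma^{-1}}]$ with $[p^{\gamma^{-1}\delta}]$ for $\delta\in H$. This gives (3).
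\end{proof}

\subsection{Embeddings in simple artinian rings}
The following lemma belongs to Schofield's theory of rank functions \cite{S1}. We deduce it from Cohn's theorem that a semifir embeds in a division ring in such a way that inner ranks of matrices are preserved \cite[\S7.5]{C}.

\begin{lemma}\label{lem:envelope}
Let $B$ be a non-zero hereditary algebra over a field $F$, and $\rho:\V(B)\to\N$ a homomorphism with $\rho^{-1}(0)=\{0\}$. Then $B$ embeds in a simple artinian $F$-algebra $T$ in which each idempotent matrix $e$ has rank $\rho[e]$, and which has the following property.

Let $B\to T'$ be a homomorphism to a simple artinian $F$-algebra whose rank function on $\V(B)$ is $m\rho$, with $m\ge1$ an integer. Let $f=f^2$ and $X=fX$ be matrices over $B$. If $XY=f$ has a solution $Y$ over $T'$, then it has one over $T$.
\end{lemma}

\begin{proof}
Let $A$ be the ring of finitely supported matrices over $B\times F$ on a large index set, and let $o$ be a rank one idempotent over the factor $F$. For each non-zero $z\in\V(B)$ take an edge with $[p_\ep]=z$ and $[p_{\bep}]=\rho(z)[o]$, and let $E=F$. By Lemma~\ref{lem:three}, $L=A\langle h\rangle$ is hereditary and $\V(L)=\N$, generated by $[o]$. So $\Phi=oLo$ is a semifir, and $B$ embeds in $\M_{\rho[B]}(\Phi)$. Put $T=\M_{\rho[B]}(U)$, where $U$ is Cohn's division ring for $\Phi$.

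Write $T'=\operatorname{End}_{U'}(W)$ with $U'$ a division ring, and let $F$ act on $(U')^m$. This gives an $A$-$U'$-bimodule on which $p_\ep$ and $p_{\bep}$ have equal ranks. We can therefore extend the action to $L$, and we obtain a homomorphism $\Phi\to\M_m(U')$. The isomorphisms in $L$ turn $X$ into a matrix $X_0$ over $\Phi$ with $\rho[f]$ rows, and the equation $XY=f$ into the right invertibility of $X_0$. If $X_0$ is right invertible over $\M_m(U')$, it cannot factor through a free module of rank less than $\rho[f]$. Its inner rank is then $\rho[f]$, so it is right invertible over $U$.
\end{proof}

\section{Simple algebras realising the cones $N_t$}\label{sec:vertex}

\subsection{The coefficient algebras}
Let $F=\bar k(y,z)$, where $\bar k$ is an algebraic closure of $k$. In this section and the next, unadorned tensor products are over $F$. For each prime $q\ne\operatorname{char}k$, the field $F$ has the Galois extension $F(z^{1/q})$ of degree $q$. It also has the symbol algebra $(y,z)_q$, a central division algebra of degree $q$.

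\begin{lemma}\label{lem:param}
There are pairwise distinct primes $m_1,q_1,m_2,q_2,\dots$, Galois extensions $\Delta_n/F$ of degree $m_n$, central division $F$-algebras $D^{(n)}$ of degree $q_n$, and units $\xi_{n,+},\xi_{n,-}\in\Delta_n\otimes D^{(n)}$ with the following property. Let $\sigma_1,\dots,\sigma_{m_n}$ be the $F$-automorphisms of $\Delta_n$, and put
\[
\tau_{\pm,j}=(\sigma_j\otimes1)(\xi_{n,\pm}).
\]
Then the reduced group words of length at most $2n$ in these $2m_n$ elements are linearly independent over $\Delta_n$.
\end{lemma}

\begin{proof}
Choose $m_n$ first. The free group of rank $2m_n$ has a finite quotient in which its ball of radius $2n$ embeds. Choose $q_n$ larger than the order of this quotient, and use the algebras above. After extending scalars to $\bar F$, the map $(\xi_+,\xi_-)\mapsto(\tau_{\pm,j})$ is a linear isomorphism onto $\M_{q_n}(\bar F)^{2m_n}$. The required condition is Zariski open. It holds for the regular representation of the finite quotient, padded with trivial summands. As $F$ is infinite, it holds at an $F$-rational point.
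\end{proof}

Put $D_0=F$, $D_n=D^{(1)}\otimes\dots\otimes D^{(n)}$ and $D=\bigcup_nD_n$. The degrees are coprime, so all of $D_r$, $D$, $\Delta_n\otimes D_r$ and $\Delta_n\otimes D$ are division algebras.

Suppose that $\iota_{\ep,n}:\Delta_n\to p_\ep Ap_\ep$ is a unital $F$-algebra homomorphism. Since $\Delta_n\otimes\Delta_n\cong\Delta_n^{m_n}$, there are orthogonal idempotents $p_{\ep,j}$ in the $\Delta_n$-algebra $A\otimes\Delta_n$ such that
\begin{equation}\label{eq:split}
p_\ep=\sum_{j=1}^{m_n}p_{\ep,j},\qquad \iota_{\ep,n}(\delta)=\sum_{j=1}^{m_n}\sigma_j(\delta)\,p_{\ep,j}.
\end{equation}
We suppress $n$ from the notation $p_{\ep,j}$.

\subsection{The construction}

\begin{prop}\label{prop:vertex}
Let $t\ge2$ be an integer and $(z_\ep)_{\ep\in\E}$ a non-empty family in $N_t\setminus\{0\}$. There is an $F$-algebra $A=\bigoplus_{\ep,\ep'}p_\ep Ap_{\ep'}$, with orthogonal idempotents $p_\ep$, together with unital homomorphisms $\iota_{\ep,n}:\Delta_n\to p_\ep Ap_\ep$, defined for each $\ep$ when $n$ is large, such that the following hold.
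\begin{enumerate}[\upshape(1)]
\item $A$ is simple, $A\otimes D$ is hereditary, and $\V(A\otimes D)\cong N_t$ with $[p_\ep]\mapsto z_\ep$.
\item Let $W\subseteq Ap_\ep$ be a finite-dimensional subspace. For all large $n$, the map $a\mapsto ap_{\ep,1}$ is injective on $W\otimes\Delta_n$. If also $W\subseteq p_{\ep'}Ap_\ep$ and $p_\ep\notin W$, the same holds for $a\mapsto p_{\ep',2}\,a\,p_{\ep,1}$.
\item Let $b_r\in p_{\ep_r}A$, $1\le r\le s$, be linearly independent. For all large $n$ there are $d_1,\dots,d_{m_n}\in A\otimes\Delta_n$ with
\[
p_{\ep_r,j}\,b_r\,d_j=\delta_{r1}\,p_{\ep_1,j}\qquad\text{for all }r,j.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Call an algebra \emph{admissible} if it is built from $F\times F$ by universal localisations, corner extensions with $E=F$ and $C=F[x]$ or $C=\Delta_n$, and direct limits of sequences. Adjoining a free variable is the case $e=1$, $C=F[x]$. Let $D'$ be $D$ or one of the $D_r$. Tensoring with $D'$ turns these operations into operations of the same kinds with $E=D'$. So for admissible $B$, Lemma~\ref{lem:three} shows that
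\begin{equation}\label{eq:adm}
B\otimes D'\text{ is hereditary, and }\Z^2=K_0(F\times F)\to K_0(B\otimes D')\text{ is onto.}
\end{equation}

\emph{Step 1: a chain of admissible algebras.} Choose rationals $t_1>t_2>\cdots$ converging to $t$, so that $N_t=\bigcup_nN_{t_n}$. Starting from $B_1=F\times F$, we construct admissible algebras $B_n$ such that $\Z^2\cong K_0(B_n)$ and each non-zero finitely generated projective module has its class in $N_{t_n}\setminus\{0\}$.

Given $B_n$, form $B_n'$ by a corner extension with $C=\Delta_n$ for each pair $(e,\ep)$, where $e$ is a non-zero idempotent matrix over $B_n$ and $\ep\in\E$. Then $\V(B_n')=\V(B_n)$. Let $\rho_+$ and $\rho_-$ be integer-valued positive multiples of $t_nx+y$ and $x+t_ny$. Lemma~\ref{lem:envelope} gives corresponding embeddings $\pi_\pm:B_n'\to T_\pm$.

Next consider all square matrices over the free products $B_n'*_FF\langle x_1,\dots,x_r\rangle$ which, for each sign, become invertible over $T_\pm$ under some substitution of the variables. For each such matrix adjoin its own set of variables and invert it. Both $\pi_+$ and $\pi_-$ extend to the resulting algebra. Finally, kill every finitely generated projective module that vanishes under both $\pi_+$ and $\pi_-$. Repeat this last operation countably many times, and let $B_{n+1}$ be the direct limit.

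Both $\pi_\pm$ factor through $B_{n+1}$, so $B_n'$ embeds in $B_{n+1}$. The ranks over $T_\pm$ show that the surjection $\Z^2\to K_0(B_{n+1})$ is injective. A non-zero finitely generated projective module has $\rho_+\ge 0$ and $\rho_-\ge0$, not both zero. The forms $t_{n+1}x+y$ and $x+t_{n+1}y$ are strictly positive combinations of $\rho_+$ and $\rho_-$. So its class lies in $N_{t_{n+1}}\setminus\{0\}$, completing the induction.

Put $B=\bigcup_nB_n$. We have arranged the following property.
\begin{itemize}
\item[(E)] If a square matrix over $(B_n'*_FF\langle x_1,\dots,x_r\rangle)\otimes D_l$ can be made invertible over each of $T_\pm\otimes D_l$ by a substitution in $T_\pm$, then it can be made invertible over $B_{n+1}\otimes D_l$.
\end{itemize}
For $l=0$ this is the construction. The general case follows by using the regular representation of $D_l$, since an endomorphism of a free $S\otimes D_l$-module is invertible if and only if it is invertible as an $S$-linear map.

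\emph{Step 2: proof of} (1). Let $0\ne b\in B_n$. Since $T_\pm$ are simple, a sufficiently long sum $\sum_ix_ibx_i'$ can be made equal to $1$ in each of them. By (E), $B$ is simple.

Restriction of scalars from $B\otimes D_l$ to $B$ multiplies $\Z^2$ by $\dim D_l$. Together with \eqref{eq:adm}, this shows that $K_0(B\otimes D_l)=\Z^2$, and that non-zero finitely generated projective modules have classes in $N_t\setminus\{0\}$. The same applies to $B_n\otimes D_l$ and $N_{t_n}$.

Let $e,f$ be idempotent matrices over $B\otimes D_l$ with $[e]-[f]\in N_t$. For large $n$ they are defined over $B_n\otimes D_l$, and $[e]-[f]\in N_{t_n}$. Over the simple artinian rings $T_\pm\otimes D_l$, the rank of $f$ is then at most that of $e$. Apply (E) to $fXeYf+1-f$, where $X$ and $Y$ are generic matrices. It follows that $f$ is equivalent to a summand of $e$ over $B\otimes D_l$.

If $[e]=[f]$, the complement has class zero and so vanishes. Also, each element of $N_t$ is a difference of two elements of $\N^2$, and so is the class of such a complement. Hence $\V(B\otimes D_l)\cong N_t$ for all $l\ge0$, and in the limit $\V(B\otimes D)\cong N_t$.

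Choose idempotent matrices $e_\ep$ over $B$ of class $z_\ep$, and define
\[
p_\ep Ap_{\ep'}=e_\ep\M_\infty(B)e_{\ep'},
\]
with matrix multiplication. When $e_\ep$ is defined over $B_n$, let $\iota_{\ep,n}$ be the copy of $\Delta_n$ adjoined for the pair $(e_\ep,\ep)$. As $B$ is simple, $A$ is Morita equivalent to $B$, and $A\otimes D$ to $B\otimes D$. This proves (1).

\emph{Step 3: proof of} (2). Take $n$ so large that all matrices involved are over $B_n$. A $B_n'\otimes\Delta_n$-module is a $B_n\otimes\Delta_n$-module $V$ with, for each pair $(e,\ep)$, an arbitrary decomposition of $eV^{(\infty)}$ into $m_n$ subspaces over $\Delta_n$. Take $V=B_n\otimes\Delta_n$, on which matrices act faithfully.

Let $0\ne a\in W\otimes\Delta_n$, and choose $v\in e_\ep V^{(\infty)}$ with $av\ne0$. If $a\in p_\ep Ap_\ep\otimes\Delta_n$ is not a scalar, choose $v$ so that $v$ and $av$ are linearly independent. We may then place $v$ in the first subspace for $\ep$. For the second assertion we may at the same time place $av$ in the second subspace for $\ep'$. So the products in (2) are non-zero over $B_n'\otimes\Delta_n$, which is a subring of $B\otimes\Delta_n$.

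The same argument with $e=1$ shows that no element of $B_n\setminus F$ is central in $B_n'$. Hence $B$ has centre $F$.

\emph{Step 4: proof of} (3). Regard the $b_r$ as elements of one matrix ring $\M_N(B)$, with $b_r=e_{\ep_r}b_r$. For each $\ep$, those with $\ep_r=\ep$ are linearly independent. The algebra $\M_N(B)$ is simple with centre $F$, so the density theorem applies to its two-sided multiplications. Apply it once for each $r'$, and concatenate the resulting lists, padding with zeros. We obtain an integer $\mu$ and matrices $c_{\ep,i}\in e_\ep\M_N(B)e_\ep$ and $d_{r',i}\in\M_N(B)$ with
\begin{equation}\label{eq:density}
\sum_{i=1}^{\mu}c_{\ep_r,i}\,b_r\,d_{r',i}=\delta_{rr'}e_{\ep_r}\qquad(1\le r,r'\le s).
\end{equation}
Take any $n$ such that all these matrices are over $B_n$ and $m=m_n>\mu$. Let $\theta_1,\dots,\theta_m$ be an $F$-basis of $\Delta_n$, and consider the block matrices
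\[
X=\big(\iota_{\ep_r,n}(\theta_l)\,b_r\big)_{r,l},\qquad f=\operatorname{diag}(e_{\ep_1},\dots,e_{\ep_s})
\]
over $B_n'$. The matrix $(\sigma_j(\theta_l))$ is invertible. By \eqref{eq:split}, over any $\Delta_n$-algebra receiving $B_n'$, the equation $XY=f$ is therefore solvable if and only if, for each $j$ and $r'$, the system
\begin{equation}\label{eq:system}
p_{\ep_r,j}\,b_r\,d=\delta_{rr'}\,p_{\ep_r,j}\qquad(1\le r\le s)
\end{equation}
has a solution $d$.

Fix a sign and let $T'$ be a simple factor of $T_\pm\otimes\Delta_n$. Map $B_n$ diagonally to $\M_m(T')=T'\otimes\M_m(F)$. Let $E_{jj}\in\M_m(F)$ be the diagonal matrix units and $\zeta$ the cyclic permutation matrix. For the ends $\ep=\ep_r$, put
\[
g_\ep=\lambda e_\ep\otimes1+\sum_{i=1}^\mu c_{\ep,i}\otimes\zeta^i.
\]
A matrix over a simple artinian ring has only finitely many central eigenvalues. So we can choose $\lambda\in F$ making each $g_\ep$ invertible in the corner defined by $e_\ep$. Extend our map to $B_n'$ by setting $p_{\ep,j}=g_\ep^{-1}E_{jj}g_\ep$ for these ends, and by using the idempotents $e\otimes E_{jj}$ for all other pairs.

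Since $E_{jj}\zeta^aE_{jj}=0$ unless $m$ divides $a$, equation \eqref{eq:density} shows that
\[
d=\Big(\sum_id_{r',i}\otimes\zeta^{-i}\Big)E_{jj}\,g_{\ep_{r'}}
\]
solves \eqref{eq:system}. Thus $XY=f$ is solvable over $\M_m(T')$. The rank function of this representation on $\V(B_n')=\V(B_n)$ is an integer multiple of $\rho_\pm$. By Lemma~\ref{lem:envelope}, $XY=f$ is solvable over $T_\pm$.

This holds for both signs. Applying (E) to $XYf+1-f$, with $Y$ generic, we find that $XY=f$ is solvable over $B$. Hence \eqref{eq:system} is solvable over $B\otimes\Delta_n$. Take $r'=1$, and multiply the solutions on both sides by the appropriate idempotents to obtain elements $d_j$ of $A\otimes\Delta_n$.
\end{proof}

\section{Ideals of twisted Bergman algebras}\label{sec:twist}

Consider a graph with ends $\E=\bigsqcup_\nu\E_\nu$, where $\E_\nu\neq\emptyset$ is the set of ends at the vertex $\nu$. Fix signs $s(\ep)\in\{+,-\}$ with $s(\bep)=-s(\ep)$. Let $A=\bigoplus_\nu A_\nu$, where $A_\nu$ is an algebra given by Proposition~\ref{prop:vertex} for the index set $\E_\nu$.

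Define units of $p_\ep Ap_\ep\otimes D^{(n)}$ by
\[
u_{\ep,n}=(\iota_{\ep,n}\otimes1)(\xi_{n,s(\ep)}),
\]
taking $u_{\ep,n}=p_\ep\otimes 1$ if $\iota_{\ep,n}$ is undefined. Put $U_{\ep,n}=u_{\ep,1}\cdots u_{\ep,n}$. Since $u_{\ep,n+1}$ commutes with $D_n$, the formula
\[
\alpha_\ep(d)=U_{\ep,n}\,(p_\ep\otimes d)\,U_{\ep,n}^{-1}\qquad(d\in D_n)
\]
defines a homomorphism $\alpha_\ep:D\to p_\ep(A\otimes D)p_\ep$. The \emph{twisted Bergman algebra} is
\[
\tL=(A\otimes D)\langle h\rangle,
\]
formed with $E=D$ and these homomorphisms. It is hereditary by Lemma~\ref{lem:three}.

\begin{prop}\label{prop:ideals}
Every non-zero ideal of $\tL$ contains some $A_\nu$. If the graph is connected, then $\tL$ is simple.
\end{prop}

\begin{proof}
An ideal containing $p_\ep$ contains $p_{\bep}=h_{\bep}p_\ep h_\ep$, and each $A_\nu$ is simple. So the second statement follows from the first.

\emph{Step 1: $\tL$ as a direct limit.} Let $L=A\langle h\rangle$, formed with $E=F$. Choose a basis of each $p_\ep Ap_{\ep'}$, including $p_\ep$ when $\ep=\ep'$. Then $L$ has a basis of words
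\begin{equation}\label{eq:words}
a_0h_{\ep_1}a_1h_{\ep_2}\cdots h_{\ep_\ell}a_\ell,
\end{equation}
where the $a_i$ are chosen basis elements, adjacent idempotents match, and no subword $h_\ep p_{\bep}h_{\bep}$ occurs. This follows from the diamond lemma \cite{B3}, since the overlap $h_\ep h_{\bep}h_\ep$ resolves. We call $\ell$ the \emph{length} of the word. The length of an element is the largest length of a word occurring in it.

The algebra $\tL$ is the direct limit of the Bergman algebras $(A\otimes D_n)\langle h\rangle$ formed with $E=D_n$. In the $n$th of these, the new generators $U_{\ep,n}^{-1}h_\ep U_{\bep,n}$ commute with $D_n$, and they identify it with $L\otimes D_n$. The connecting map $L\otimes D_{n-1}\to L\otimes D_n$ is then the identity on $D_{n-1}$, and on $L$ it is
\[
\phi_n:L\to L\otimes D^{(n)},\qquad\phi_n|_A=\operatorname{id},\qquad\phi_n(h_\ep)=u_{\ep,n}\,h_\ep\,u_{\bep,n}^{-1}.
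\]
Let $I$ be a non-zero ideal of $\tL$. As $D_n$ is central simple, the preimage of $I$ in $L\otimes D_n$ is $I_n\otimes D_n$ for an ideal $I_n$ of $L$. We have $\phi_n(I_{n-1})\subseteq I_n\otimes D^{(n)}$.

\emph{Step 2: extracting coefficients.} Extend scalars to $\Delta_n$. When $\iota_{\ep,n}$ and $\iota_{\bep,n}$ are defined, \eqref{eq:split} gives
\begin{equation}\label{eq:expand}
\phi_n(h_\ep)=\sum_{i,j}p_{\ep,i}\,h_\ep\,p_{\bep,j}\otimes\tau_{s(\ep),i}\,\tau_{-s(\ep),j}^{-1}.
\end{equation}
If one of them is undefined, the corresponding sum and letter are omitted. Let $x\in I_{n-1}$ have length $\ell\le n$. Expanding each word of $x$ and collecting terms in the free group on the letters $\tau_{\pm,j}$, we get
\[
\phi_n(x)=\sum_gx_g\otimes g,\qquad x=\sum_gx_g,
\]
where $g$ runs over reduced words of length at most $2\ell$. These are linearly independent by Lemma~\ref{lem:param}. Hence
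\begin{equation}\label{eq:coeff}
x_g\in I_n\otimes\Delta_n\ \text{ for all }g,\qquad\text{and}\qquad x\in I_n.
\end{equation}
In particular, an element of $I_n$ of length at most $n$ belongs to all later $I_{n'}$.

There is a non-zero element of this kind. Indeed, take an element of some $I_{n_0}$ whose image in $\tL$ is non-zero, and let $\ell_0$ be its length. For $n\ge\max(n_0,\ell_0)$, its image in $L\otimes D_n$ has a non-zero coefficient. This coefficient lies in $I_n$ and has length at most $\ell_0$.

We may therefore choose $x\neq0$ of least length $\ell$ among the elements that lie in $I_n$ for all large $n$. If $\ell=0$, then $I$ meets $A$ and so contains some $A_\nu$. Suppose that $\ell\ge1$.

\emph{Step 3: shortening $x$.} Fix a sequence of signs $(s_1,\dots,s_\ell)$ which occurs as $(s(\ep_1),\dots,s(\ep_\ell))$ in a word of $x$. Group the words of length $\ell$ with these signs according to their last two factors. Their contribution to $x$ is
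\[
\sum_ry_r\,h_{\eta_r}b_r,
\]
where the $b_r\in p_{\bar\eta_r}A$ are distinct basis elements, and $y_r$ is a non-zero combination of words of length $\ell-1$.

Take $n\ge\ell$ so large that $x\in I_{n-1}$ and all the relevant $\iota_{\ep,n}$ are defined. Take it also so large that parts (2) and (3) of Proposition~\ref{prop:vertex} apply to the finitely many basis elements occurring in $x$. For $1\le j\le m_n$, the word
\[
g_j=\Big(\prod_{i=1}^{\ell-1}\tau_{s_i,1}\,\tau_{-s_i,2}^{-1}\Big)\tau_{s_\ell,1}\,\tau_{-s_\ell,j}^{-1}
\]
is reduced of length $2\ell$. So it can arise from \eqref{eq:expand} only without cancellation, and
\[
x_{g_j}=\sum_ry_r'\,h_{\eta_r}\,p_{\bar\eta_r,j}\,b_r.
\]
Here $y_r'$ does not depend on $j$. It is obtained from $y_r$ by making, in each word, the substitutions
\begin{equation}\label{eq:subst}
a_0\mapsto a_0\,p_{\ep_1,1},\qquad a_i\mapsto p_{\bep_i,2}\,a_i\,p_{\ep_{i+1},1}\quad(1\le i\le\ell-1),
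\end{equation}
with $\ep_\ell=\eta_r$.

Apply Proposition~\ref{prop:vertex}(3) at the vertex of $\bar\eta_1$. The resulting elements $d_j$ also annihilate those $b_r$ that lie at other vertices. By \eqref{eq:coeff},
\[
y_1'=\sum_jy_1'\,h_{\eta_1}\,p_{\bar\eta_1,j}\,h_{\bar\eta_1}=\sum_jx_{g_j}\,d_j\,h_{\bar\eta_1}\ \in\ I_n\otimes\Delta_n.
\]

We claim that $y_1'\ne0$. By \eqref{eq:words}, the elements of length at most $\ell-1$, modulo shorter ones, form a direct sum of tensor products, with one summand for each sequence of ends. Each interior factor is a space $p_{\bep_i}Ap_{\ep_{i+1}}$, taken modulo $Fp_{\bep_i}$ when $\ep_{i+1}=\bep_i$. In that case $p_{\bep_i}$ does not occur as $a_i$ in a word of $x$. So by Proposition~\ref{prop:vertex}(2), each map in \eqref{eq:subst} is injective on the $\Delta_n$-span of the basis elements that occur. It stays injective modulo $\Delta_np_{\bep_i}$, because in that case its values have square zero. A tensor product of injective linear maps is injective, and the claim follows.

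Some coordinate of $y_1'$ with respect to an $F$-basis of $\Delta_n$ is now a non-zero element of $I_n$ of length less than $\ell$. By Step 2 it lies in all later $I_{n'}$. This contradicts the choice of $x$.
\end{proof}

\section{Realisation of $\Gamma$-monoids}\label{sec:real}

We shall pass to unital rings as follows. Suppose that $e$ is an idempotent of degree $1$ in a graded ring $L$ with homogeneous local units, and that the translates of $[e]$ generate $\V^{\gr}(L)$ as an order ideal. Then $LeL=L$. So $R=eLe$ is Morita equivalent and graded Morita equivalent to $L$, and
\[
(\V^{\gr}(R),[R])\cong(\V^{\gr}(L),[e]).
\]

\begin{thm}\label{thm:general}
Let $\Gamma$ be a group, $\K$ a graded field with central support $\Lambda$, and $(M,i)$ a pointed conical $\Gamma$-monoid. There is a graded $\K$-algebra $R$ with $(\V^{\gr}(R),[R])\cong(M,i)$ if and only if $\Lambda$ acts trivially on $M$.

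In that case $R$ can be chosen graded hereditary, hereditary if $\Lambda=1$, and weakly universal: for each graded $\K$-algebra $S$, every pointed $\Gamma$-homomorphism $(M,i)\to(\V^{\gr}(S),[S])$ is induced by a graded $\K$-algebra homomorphism $R\to S$.
\end{thm}

\begin{proof}
Multiplication by a non-zero element of $\K_\lambda$ is an isomorphism $P\cong P(\lambda)$, so the condition is necessary. For the converse we may assume that $M\ne0$.

Let $J$ be a large set, and let $A$ be the direct sum, over $v\in M\setminus\{0\}$, of copies of the ring of finitely supported $J\times J$ matrices over $k$. Then $\V(A)$ is free on symbols $\langle v\rangle$. Take $E=k$ and orthogonal diagonal idempotents for the following edges, where $v,v'\ne0$ and $\gamma\in\Gamma$:
\begin{align*}
[p_\ep]&=\langle v+v'\rangle,&[p_{\bep}]&=\langle v\rangle+\langle v'\rangle,&w(\ep)&=1;\\
[p_\ep]&=\langle{}^\gamma v\rangle,&[p_{\bep}]&=\langle v\rangle,&w(\ep)&=\gamma.
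\end{align*}
Let $L=A\langle h\rangle$. By Proposition~\ref{prop:graded}(1), $L_\K$ is graded hereditary and $\V^{\gr}(L_\K)\cong M$. If $\Lambda=1$, then $L_\K=L$ is hereditary by Lemma~\ref{lem:three}. Put $R=eL_\K e$, where $e$ is a diagonal matrix unit of class $\langle i\rangle$.

Given $\psi:(M,i)\to(\V^{\gr}(S),[S])$, choose graded modules $P_v$ of class $\psi(v)$, with $P_i=S$. Let $S'$ be the graded $\K$-algebra of finitely supported matrices of $S$-linear maps between $J$ copies of each $P_v$, composed from left to right. The identity maps between copies give a homomorphism $A\to S'_1$. Since $\psi$ respects sums and shifts, suitable elements $h_\ep$ of degree $w(\ep)$ exist in $S'$. We obtain a graded homomorphism $L_\K\to S'$ which induces $\psi$ on the generators $\langle v\rangle$. It restricts to $R\to eS'e=S$.
\end{proof}

We come to the main result.

\begin{thm}\label{thm:simple}
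Let $\Gamma$ be a group and $\K$ a graded field with central support $\Lambda$. Let $(M,i)$ be a pointed conical $\Gamma$-monoid of simple type on which $\Lambda$ acts trivially. There is a graded simple, graded hereditary $\K$-algebra $R$ with $(\V^{\gr}(R),[R])\cong(M,i)$. Furthermore:
\begin{enumerate}[\upshape(1)]
\item if $\Lambda=1$, then $R$ is simple and hereditary;
\item if $\Lambda=1$ and $M$ is simple, then $R$ is strongly graded, and for every subgroup $H\le\Gamma$ the ring $R_H$ is simple and hereditary with $\V(R_H)\cong M_H$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $M=\bigoplus_cM_c$, with the simple summands $M_c$ permuted transitively. As vertices take all pairs $\nu=(v,v')$ of non-zero elements lying in a common summand $M_c$. Lemma~\ref{lem:cone} gives homomorphisms $f_\nu:N_{t_\nu}\to M_c$. As ends take all tuples
\[
\ep=(\nu,z,\gamma,\nu',z',s)\quad\text{with}\quad f_\nu(z)={}^\gamma f_{\nu'}(z')\neq0,\quad s\in\{+,-\}.
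\]
This end lies at $\nu$, and has class $z_\ep=z$, weight $\gamma$ and sign $s$. Its opposite is $(\nu',z',\gamma^{-1},\nu,z,-s)$. Let $\tL$ be the twisted Bergman algebra of this graph, regarded as a graded $k$-algebra.

By Propositions~\ref{prop:graded}(1) and~\ref{prop:vertex}(1), $\tL_\K$ is graded hereditary, and $\V^{\gr}(\tL_\K)$ is generated by the translates of the monoids $N_{t_\nu}$. The relations identify exactly those non-zero generators that have the same image in $M$. So there is one generator $\langle v\rangle$ for each non-zero $v$ in a summand. The vertex $(v,v')$ gives $\langle v\rangle+\langle v'\rangle=\langle v+v'\rangle$ whenever $v$ and $v'$ lie in the same summand. Hence the natural surjection $\V^{\gr}(\tL_\K)\to M$ is an isomorphism. Let $e$ be a sum of idempotents $p_\ep$, one representing each non-zero component of $i$, and put $R=e\tL_\K e$.

The graph is connected. Indeed, $(v,v')$ and $(u,u')$ are both adjacent to $(v,{}^\gamma u)$, where $\gamma$ moves $u$ into the summand of $v$. By Proposition~\ref{prop:ideals}, $\tL$ is simple, which proves (1).

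For any $\Gamma$-set $\Omega$, the smash product $\tL^\Omega$ is again a twisted Bergman algebra. Its vertex $(\nu,x)$ carries the algebra $A_\nu$, with the same signs and the same maps $\iota_{\ep,n}$. So Proposition~\ref{prop:ideals} applies to $\tL^{\Gamma/\Lambda}$. By Proposition~\ref{prop:graded}(2), a non-zero graded ideal of $\tL_\K$ contains some $p_\ep$, and by connectedness it contains them all. Thus $R$ is graded simple.

For (2), let $\Omega=\Gamma/H$. Since $M$ is simple, the edges of weight $1$ connect all vertices $(\nu,x)$ with a given $x$. Edges of every weight occur, so the whole graph of $\tL^\Omega$ is connected. Hence $\tL^\Omega$ is simple and hereditary. By \eqref{eq:smash}, $R_H$ is its corner $e^x\tL^\Omega e^x$ at the coset $x=H$. So $R_H$ is simple and hereditary, and $\V(R_H)\cong M_H$ by Proposition~\ref{prop:graded}(3). Finally, simplicity of $\tL^\Gamma$ and \eqref{eq:smash} give $R_\gamma R_{\gamma^{-1}}=R_1$ for all $\gamma$.
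\end{proof}

\begin{rmk}
Two apparent weaknesses of these theorems cannot be removed. First, ``graded hereditary'' cannot be replaced by ``hereditary'' for general $\K$. If $\Gamma=\Lambda=\Z^2$ and $\K=k[x^{\pm1},y^{\pm1}]$, each non-zero graded $\K$-algebra is a Laurent polynomial ring in two variables, and so has global dimension at least two.

Second, simplicity is incompatible with weak universality. Take $\Gamma=\Z$, $\K=k$ and $(M,i)=(\N,1)$ with the trivial action. A weakly universal realisation has a homogeneous unit in every degree. It therefore maps onto $k[x,x^{-1}]$, and is not simple.
\end{rmk}

\section{Application to simple rings}\label{sec:appl}

Taking $\Gamma$ trivial determines the range of non-stable $K$-theory on simple rings.

\begin{cor}\label{cor:ungraded}
Let $k$ be a field, and $M$ a conical monoid with order unit $i$. The following are equivalent.
\begin{enumerate}[\upshape(1)]
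\item $M$ is simple.
\item $(M,i)\cong(\V(R),[R])$ for a simple ring $R$.
\item $(M,i)\cong(\V(R),[R])$ for a simple hereditary $k$-algebra $R$.
\end{enumerate}
\end{cor}

\begin{proof}
Over a simple ring, every non-zero finitely generated projective module is a generator. So (2) implies (1). Theorem~\ref{thm:simple} gives (1)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is clear.
\end{proof}

For example, every simple partially ordered abelian group with order unit is the ordered $K_0$ of a stably finite simple hereditary algebra: apply the corollary to its positive cone. No interpolation or unperforation hypothesis is needed. The next corollary extends the existence of Leavitt's simple algebras of type $(1,n)$ \cite{L} to all module types.

\begin{cor}
For $2\le m<n$ there is a simple hereditary $k$-algebra $R$ with $\V(R)=\langle x\mid mx=nx\rangle$ and $[R]=x$. It is a domain, and $\M_r(R)$ is directly finite if and only if $r<m$.
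\end{cor}

\begin{proof}
The monoid is simple and conical, so $R$ exists. As $x$ is not a sum of two non-zero elements, the module $R$ is indecomposable. For $a\ne0$, the surjection $R\to Ra$ splits and so is injective. Thus $R$ is a domain. Finally, $rx=rx+v$ has a non-zero solution $v$ precisely when $r\ge m$.
\end{proof}

We end with a converse to Theorem~\ref{thm:simple}. Its hypothesis holds when $\Gamma$ is finite, and when $M$ has only finitely many order ideals.

\begin{thm}\label{thm:range}
Let $k$ be a field and $(M,i)$ a pointed conical $\Gamma$-monoid. Suppose that a subgroup of finite index in $\Gamma$ fixes every order ideal of $M$. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $M$ is of simple type.
\item $(M,i)\cong(\V^{\gr}(R),[R])$ for a graded simple ring $R$.
\item $(M,i)\cong(\V^{\gr}(R),[R])$ for a simple hereditary graded $k$-algebra $R$.
\end{enumerate}
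\end{thm}

\begin{proof}
In view of Theorem~\ref{thm:simple}, only (2)$\Rightarrow$(1) needs proof. Let $\Gamma_0$ be a normal subgroup of finite index that fixes all order ideals. Consider the smash product
\[
\mathcal R=\bigoplus_{\gamma,\delta\in\Gamma}R_{\gamma\delta^{-1}},
\]
with matrix multiplication and with $\Gamma$ acting by right translation of the indices. Then $\V(\mathcal R)\cong M$ equivariantly. Invariant ideals of $\mathcal R$ correspond to graded ideals of $R$, so the only ones are $0$ and $\mathcal R$.

Finitely many diagonal idempotents generate $\mathcal R$ as a $\Gamma_0$-invariant ideal. Hence there is a maximal proper $\Gamma_0$-invariant ideal. Its finitely many distinct translates are pairwise comaximal and have zero intersection. By the Chinese remainder theorem, $\mathcal R$ is a finite direct sum of ideals $\mathcal R_c$, permuted transitively by $\Gamma$, none of which has a non-zero proper $\Gamma_0$-invariant ideal. So $M=\bigoplus_c\V(\mathcal R_c)$.

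If $0\ne v\in\V(\mathcal R_c)$, then the $\Gamma_0$-translates of $v$ generate $\V(\mathcal R_c)$ as an order ideal. By hypothesis they all lie in the order ideal generated by $v$. Thus $\V(\mathcal R_c)$ is simple.
\end{proof}

\begin{example}\label{ex:counter}
Let the group $\Gamma$ of order two act on
\[
M=\{(x,y)\in\N^2\mid x\equiv y \bmod 2\}
\]
by exchanging the coordinates, and let $i=(1,1)$. The non-zero proper order ideals are $\N(2,0)$ and $\N(0,2)$. They are interchanged, so $M$ is $\Gamma$-simple. Their sum does not contain $(1,1)$, so $M$ is not of simple type. By Theorem~\ref{thm:range}, no graded simple ring realises $M$.
\end{example}

The finiteness hypothesis in Theorem~\ref{thm:range} is needed. For a minimal homeomorphism of the Cantor set $X$, the $\Z$-graded ring $C(X,k)\rtimes\Z$, built from locally constant functions, is simple. Its graded monoid $C(X,\N)$ has no minimal non-zero order ideal, and so is not of simple type. We leave open which monoids come from graded simple rings when $\Gamma$ does not act on the order ideals through a finite quotient.

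\end{document}
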